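\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{sub}{}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kr}{{\mathcal R}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linear growth of instanton moduli]{Linear growth of the moduli spaces\\
of quaternionic instantons}
\author{Claude}
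\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on any compact quaternionic manifold the number of infinitesimal
deformations of an instanton is bounded by a linear function of its
Yang--Mills energy. For $\Sp(n)$--instantons of charge $k$ over $\HH\P^n$ the
dimension of the moduli space is shown to be of exact order $k$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section*{Introduction}

An instanton on a quaternionic manifold $M$ of dimension $4n$ is a metric
connection $A$ whose curvature has type $(1,1)$ for each complex structure
belonging to the quaternionic structure. For $n=1$ this is the anti--self--duality
equation. For $n\geq 2$ the notion goes back to the 1980's, see \cite{CGK},
\cite{MS}, \cite{Ni}. It includes the hyperholomorphic connections on
hyperk\"ahler manifolds, and over $\HH\P^n$ it is the origin of the
mathematical instanton bundles on $\P^{2n+1}$.

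Over $S^4=\HH\P^1$, Atiyah, Hitchin and Singer \cite{AHS} derived from the
index theorem that irreducible $G$--instantons of charge $k$ depend on
$4h^\vee k-\dim G$ parameters, where $h^\vee$ is the dual Coxeter number. For
$n\geq 2$ the equations are overdetermined and the index theorem no longer
counts the parameters. To our knowledge not even the order of growth of their
number has been determined, for any $\HH\P^n$ with $n\geq 2$. See \ref{problem}
and \ref{earlier} for the problem and the earlier work.

Our main result is that the growth is at most linear, on every compact
quaternionic manifold. More precisely, let $A$ be an instanton of rank $r$ and
energy $\YM(A)$, and let $N_A(\lambda)$ be the number of eigenvalues
$\leq\lambda$ of the Laplacian on $1$--forms of its deformation complex. Then
\[
N_A(\lambda)\leq C\bigl(r\lambda^{2n}+\lambda^{2n-2}\YM(A)\bigr)
\quad\text{for }\lambda\geq 1,
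\]
where $C$ depends only on $M$, see Theorem \ref{main}. Both terms have the
best possible order, and the corresponding statement for
Hermitian--Einstein connections is false, see Section \ref{section6}. Over
$\HH\P^n$ a separate and elementary argument gives the explicit bound
$4nh^\vee k-\dim G$. For the moduli space $\km_n(k)$ of irreducible
$\Sp(n)$--instantons of charge $k$ we obtain in Section \ref{section7}
\[
4nk\ \leq\ \dim\km_n(k)\ \leq\ 4n(n+1)k-n(2n+1).
\]
This settles the order of growth. We do not determine the exact dimension.

The usual eigenvalue estimates in dimension $4n$ involve $\int|F_A|^{2n}$, and
only in dimension four is this the energy. We therefore reduce the count to
dimension four. An integral inequality shows that a deformation $a$ of $A$
yields locally two $(0,1)$--forms whose $\db$--derivatives are bounded
independently of the curvature. Their wedge product recovers $|a|^2$. As a
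consequence the $L^2$--norm on the space of deformations can be approximated by
integrals over a bounded number of complex surfaces. On each surface the
integral is small once $a$ satisfies some linear conditions, and the number of
these is controlled by the energy on the surface. The method is described in
Section \ref{section3}.

\section*{Notations}
\begin{itemize}
\item $M$ is a compact connected quaternionic manifold without boundary, of
  dimension $4n\geq 8$, with a compatible metric $g$, see \ref{quat}.
\item $E$ is a real Euclidean vector bundle of rank $r$ over $M$, and $A$ is a
  metric connection with curvature $F_A$. The complex bilinear extension of the
  metric to $E_\C=E\otimes\C$ is written $(\ ,\ )$.
\item For a linear map, $|\cdot|$ is the Hilbert--Schmidt norm and
  $|\cdot|_{op}$ the operator norm. We write $\|\cdot\|$ for $L^2$--norms and
  put $\YM(A)=\|F_A\|^2$.
\item The letter $C$ and the symbol $O(\cdot)$ refer to constants which may
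  change from line to line. They depend on $M$, its structure and auxiliary
  choices on $M$, but never on $E$, $r$, $A$ or on the parameters
  $\lambda,\mu,\eps,K$.
\item $B\subset\C^2$ and $B'\subset\C^m$, $m=2n-2$, are the open unit balls.
\item $\P^j$ is the complex projective space of dimension $j$, and
  $h^i=\dim H^i$. Moduli spaces of connections are counted by their real
  dimension.
\end{itemize}
\vskip1cm

\section{Quaternionic instantons}\label{section1}

\begin{sub}\label{quat}\rm
A quaternionic structure on $M$ is a subbundle $Q\subset\End TM$ of rank $3$
which is preserved by some torsion free connection $\nabla$, and which has
local bases $I_1,I_2,I_3$ with $I_\alpha^2=-1$ and $I_1I_2=I_3=-I_2I_1$. A
Riemannian metric $g$ is compatible if the $I_\alpha$ are orthogonal. Such
metrics always exist. We fix $\nabla$ and $g$, and we do not assume that
$\nabla g=0$. If $\nabla$ can be chosen with $\nabla g=0$, then $M$ is called
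quaternion--K\"ahler. This includes the hyperk\"ahler case. Hypercomplex
manifolds give further examples of quaternionic manifolds.

By Salamon \cite{Sa} the twistor space
\[
Z=\{I\in Q\ |\ I^2=-1\}\xrightarrow{\ \pi\ }M
\]
is a complex manifold, the fibres of $\pi$ are smooth rational curves, and
$d\pi:T_IZ\to(T_{\pi(I)}M,I)$ is complex linear. A germ of a complex
hypersurface transversal to a fibre is therefore the graph of an integrable
complex structure. Hence near any point of $M$ we may choose $I_1$ integrable.

For a bilinear form $T$ on $T_xM$ we put
\[
\sigma_\alpha T=T(I_\alpha\,\cdot\,,I_\alpha\,\cdot\,),\qquad
\Pi=\tfrac14(1+\sigma_1+\sigma_2+\sigma_3).
\]
The $\sigma_\alpha$ are commuting orthogonal involutions with
$\sigma_1\sigma_2=\sigma_3$. So $\Pi$ is the orthogonal projection onto their
common fixed space. It depends only on $Q$, and hence it is parallel for
$\nabla$. A $2$--form is fixed by $\Pi$ if and only if it has type $(1,1)$ for
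all $I\in Z_x$.
\end{sub}
\vskip5mm

\begin{sub}\label{definst}\rm {\bf Definition:}
The connection $A$ is an {\bf instanton} if $\Pi F_A=F_A$. For an $E$--valued
$1$--form $a$ we let
\[
d_A^+a=(1-\Pi)d_Aa,\qquad q_A(a)=\|d_A^+a\|^2+\|d_A^\ast a\|^2 .
\]
We denote by $\Delta_A=(d_A^+)^\ast d_A^++d_Ad_A^\ast$ the operator of the
form $q_A$, by $H^1_A$ its kernel, and by $N_A(\lambda)$ the number of its
eigenvalues $\leq\lambda$, counted with multiplicity. $H^0_A$ is the space of
parallel sections of $E$.
\end{sub}

The operator $\Delta_A$ is elliptic. Indeed, the kernel of a $2$--form fixed by
$\Pi$ is a quaternionic subspace, so such a form cannot be decomposable unless
it is zero.

A connection on a principal bundle $P$ with compact structure group $G$ is
called a $G$--instanton if its curvature is fixed by $\Pi$. In this case we
take for $E$ the adjoint bundle $\mathfrak g_P$. Then $H^1_A$ is the space of
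infinitesimal deformations modulo gauge. By the usual Kuranishi argument the
moduli space is, near $[A]$, the quotient of a real analytic subset of $H^1_A$
by the stabilizer of $A$. Its dimension at $[A]$ is therefore at most $h^1_A$.
For semisimple $G$ we call $A$ irreducible if $H^0_A=0$.
\vskip5mm

\begin{sub}\label{energy}\rm {\bf Energy and topology:}
Let $\omega_\alpha=g(I_\alpha\,\cdot\,,\,\cdot\,)$ and
$\Omega=\sum\omega_\alpha\wedge\omega_\alpha$. If $M$ is quaternion--K\"ahler,
then $\Omega$ is closed, instantons are absolute minima of the energy, and
\[
\YM(A)=-c_n\int_Mp_1(E)\wedge\Omega^{n-1}
\]
with a constant $c_n>0$, see \cite{MS}, \cite{GP}. Over $\HH\P^n$ the energy is
thus a fixed multiple of the charge.
\end{sub}
\vskip5mm

\begin{sub}\label{problem}\rm {\bf Problem:}
How fast can the dimension of the moduli space of $G$--instantons on $M$ grow
with the energy? In particular, what is the order of growth in $k$ of the
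number of parameters of $\Sp(n)$--instantons of charge $k$ over $\HH\P^n$?

The difficulty is already visible in the ADHM construction over $\HH\P^n$ of
Corrigan, Goddard and Kent \cite{CGK}. There are $4(n+1)k(k+n)$ real unknowns,
$(n+1)(2n+3)\binom k2$ quadratic equations, and the symmetry group
$\GL(k,\R)\times\Sp(k+n)$. The resulting count is
\[
-\tfrac12(n-1)(2n-1)k^2+\text{terms of lower degree in }k.
\]
For $n\geq 2$ it is negative when $k$ is large, although solutions exist for
all $k$.
\end{sub}
\vskip5mm

\begin{sub}\label{earlier}\rm {\bf Earlier results:}

(1) The deformation complex was studied by Mamone Capria and Salamon \cite{MS}
and by Nitta \cite{Ni}. The ADHM instantons of charge $1$ over $\HH\P^n$ are
parametrized by $\SL(n+1,\HH)/\Sp(n+1)$, of dimension $2n^2+3n$, see \cite{MS}.

(2) For large charge, dimensions have been computed for particular families.
The 't~Hooft instantons have $5nk+4n^2$ parameters for $k\geq 3$, see
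Ottaviani \cite{Ot}. Costa, Hoffmann, Mir\'o-Roig and Schmitt \cite{CHMS}
studied these and a second family of bundles on $\P^{2n+1}$. Ottaviani and
Trautmann \cite{OT} computed the tangent space at the special symplectic
instanton bundles. Its dimension is linear in $k$.

(3) On hyperk\"ahler manifolds the deformation theory is due to Verbitsky
\cite{Ve}. The lack of a dimension formula is felt here too: O'Grady
\cite{OG} asks whether moduli spaces of stable sheaves in this setting have a
reasonable expected dimension.

(4) In dimension four Gursky, Kelleher and Streets \cite{GKS} bounded the index
and the nullity of a Yang--Mills connection linearly by its energy, by means of
a Cwikel--Lieb--Rozenblum inequality for vector bundles. This is the closest
predecessor of Theorem \ref{main}. In dimension $4n$ the same approach leads to
$\int|F_A|^{2n}$, which is not a topological quantity.
\end{sub}
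\vskip1cm

\section{Deformations and quaternionic linear algebra}\label{section2}

In dimension four the equations $d_A^+a=0$, $d_A^\ast a=0$ form a Dirac
equation, whose symbol is linear over the quaternions. For $n\geq 2$ this fails
pointwise. In this section we show that it survives as an $L^2$--estimate. On a
hyperk\"ahler manifold this reflects Verbitsky's theorem \cite{Ve} that the
quaternions act on harmonic forms.
\vskip5mm

\begin{sub}\label{decomp}\rm {\bf The operator $D$:}
Since $\Pi$ commutes with the transposition $T\mapsto T^t$, there is an
orthogonal decomposition
\[
T^\ast M\otimes T^\ast M=S_-\oplus S_+\oplus\Lambda_-\oplus\Lambda_+ .
\]
Here $S_\pm$ consist of symmetric and $\Lambda_\pm$ of skew forms, and $\Pi$ is
the identity on $S_-\oplus\Lambda_-$ and zero on $S_+\oplus\Lambda_+$. All four
summands are parallel for $\nabla$. We have $g\in S_-$ and
$\omega_\alpha\in\Lambda_+$. Put
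\[
\kr=S_+\oplus\Lambda_- .
\]
For an $E$--valued $1$--form $a$ let $\nabla a(X,Y)=(\nabla_Xa)(Y)$ be its
derivative with respect to $\nabla$ and $A$. We define $Da$ as the component of
$\nabla a$ in $(S_-\oplus\Lambda_+)\otimes E$. Because $\nabla$ is torsion
free, the $\Lambda_+$--component is $\frac12d_A^+a$. Moreover
$\tr_g\nabla a=-d_A^\ast a+O(|a|)$.

We also need the symmetric bilinear form
\begin{align*}
b(T,T')={}&\bigl\langle T,\,(8\Pi-2)T'+(4\Pi+2)T'^{\,t}\bigr\rangle\\
&-3\langle T,g\rangle\langle T',g\rangle
+\sum_\alpha\langle T,\omega_\alpha\rangle\langle T',\omega_\alpha\rangle
\end{align*}
on $T^\ast M\otimes T^\ast M$, where $\langle\ ,\ \rangle$ is the scalar
product of tensors.
\end{sub}
\vskip5mm

\begin{sub}\label{nullform}{\bf Lemma:}
(a) $b(T,T')=0$ for $T'\in\kr$. If $T_1\in S_-$ and $T_2\in\Lambda_+$ are the
respective components of $T$, then
\[
b(T,T)\geq 12|T_1|^2-4|T_2|^2-3|\tr_gT|^2 .
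\]
(b) For fixed covectors $u,v$, the value $b(\xi\otimes u,\eta\otimes v)$ is a
linear function of $(1-\Pi)(\xi\wedge\eta)$.
\end{sub}

\begin{proof}
The operator $T\mapsto(8\Pi-2)T+(4\Pi+2)T^t$ acts on
$S_-,S_+,\Lambda_-,\Lambda_+$ by $12,0,0,-4$ respectively. This gives (a).

For (b) we identify vectors and covectors by $g$ and use
$8\Pi-2=2\sum\sigma_\alpha$ and $4\Pi+2=3+\sum\sigma_\alpha$. With
$\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$ we find
\begin{align*}
b(\xi\otimes u,\eta\otimes v)
={}&2\sum_\alpha\omega_\alpha(\xi,\eta)\,\omega_\alpha(u,v)\\
&-3(\xi\wedge\eta)(u,v)+\sum_\alpha(\xi\wedge\eta)(I_\alpha u,I_\alpha v).
\end{align*}
The second line equals $-4\bigl((1-\Pi)(\xi\wedge\eta)\bigr)(u,v)$. In the
first line $2\omega_\alpha(\xi,\eta)=\langle\omega_\alpha,\xi\wedge\eta\rangle$,
and $\Pi\omega_\alpha=0$.
\end{proof}
\vskip5mm

\begin{sub}\label{integral}{\bf Proposition:}
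If $A$ is an instanton, every smooth $E$--valued $1$--form $a$ satisfies
\[
\|Da\|^2\leq C\bigl(q_A(a)+\|a\|^2\bigr).
\]
\end{sub}

\begin{proof}
Extend $b$ to $E$--valued tensors by the metric of $E$, and define a vector
field $X$ by $\xi(X)=b(\xi\otimes a,\nabla a)$. By \ref{nullform}, (a),
$|X|\leq C|a||Da|$. For a local frame $(e_i)$ with dual frame $(e^i)$,
\[
\tr\nabla X=b(\nabla a,\nabla a)
+\sum_i(\nabla_{e_i}b)(e^i\otimes a,\nabla a)
+\sum_{i,j}b(e^i\otimes a,\,e^j\otimes\nabla^2_{e_i,e_j}a).
\]
The subbundle $\kr$ is parallel and lies in the radical of $b$. Hence it also
lies in the radical of each $\nabla_{e_i}b$, and the first sum is $O(|a||Da|)$.

By \ref{nullform}, (b), only the part of $\nabla^2_{e_i,e_j}a$ which is skew in
$i,j$ enters the second sum. This part is
$\frac12\bigl(F_A(e_i,e_j)+R(e_i,e_j)\bigr)a$, with $R$ the curvature of
$\nabla$. The contribution of $F_A$ vanishes by \ref{nullform}, (b), because
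$(1-\Pi)F_A=0$. So the second sum is $O(|a|^2)$.

Finally $\tr\nabla X$ differs from the Riemannian divergence of $X$ by
$O(|X|)$. Integration over $M$ gives
\[
\int_Mb(\nabla a,\nabla a)\leq C\|a\|\bigl(\|a\|+\|Da\|\bigr).
\]
On the other hand, by \ref{nullform}, (a), and \ref{decomp},
\[
b(\nabla a,\nabla a)\geq 12|Da|^2-C\bigl(|d_A^+a|^2+|d_A^\ast a|^2+|a|^2\bigr).
\]
The assertion follows after absorbing the term $C\|a\|\|Da\|$.
\end{proof}
\vskip5mm

\begin{sub}\label{twoforms}\rm {\bf The forms $a'$ and $a''$:}
Let $U\subset M$ be open with a basis $I=I_1$, $J=I_2$, $I_3$ of $Q$ such that
$I$ is integrable. Types of forms refer to $I$. If $A$ is an instanton, then
$\db_A^2=0$ on $E_\C|U$. To a real $E$--valued $1$--form $a$ we associate
\[
a'=a^{0,1},\qquad a''=(a\circ J)^{0,1},\qquad \tau(a)=(a'\wedge a'').
\]
So $\tau(a)$ is a scalar $(0,2)$--form which depends quadratically on $a$.
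\end{sub}
\vskip5mm

\begin{sub}\label{dolb}{\bf Lemma:}
(a) On a fixed compact subset of $U$,
\[
|\db_Aa'|+|\db_Aa''|\leq C\bigl(|a|+|Da|\bigr).
\]
(b) If $X_1,\ldots,X_{2n}$ is a unitary basis of $T_x^{0,1}$, then at $x$
\[
|a|^2=-\sum_i\tau(a)(X_i,J\bar X_i).
\]
\end{sub}

\begin{proof}
(a) Let $X,Y\in T^{0,1}$. Since $\Lambda_-$ consists of $(1,1)$--forms,
$\db_Aa'(X,Y)=d_A^+a(X,Y)$. With $T=\nabla a$ we have
\[
\db_Aa''(X,Y)=T(X,JY)-T(Y,JX)+O(|a|).
\]
So it suffices to show that $T(X,JY)=T(Y,JX)$ for $T\in\kr$. For
$T\in\Lambda_-$ we have $T(X,JY)=-T(JX,Y)=T(Y,JX)$. Now let $T\in S_+$. Because
$JY\in T^{1,0}$, the operator $\sigma_1$ does not change the value of any
bilinear form on the pair $(X,JY)$. Together with $\sigma_3=\sigma_1\sigma_2$
this gives
\[
0=2\,\Pi T(X,JY)=T(X,JY)+\sigma_2T(X,JY)=T(X,JY)-T(Y,JX).
\]

(b) By definition $\tau(a)(X,Y)=(a(X),a(JY))-(a(Y),a(JX))$. The vectors
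$Y_i=J\bar X_i$ form a second unitary basis of $T_x^{0,1}$, with
$JY_i=-\bar X_i$ and $JX_i=\bar Y_i$. As $a$ is real,
\[
\tau(a)(X_i,Y_i)=-|a(X_i)|^2-|a(Y_i)|^2 ,
\]
and $\sum|a(X_i)|^2=\sum|a(Y_i)|^2=\frac12|a|^2$.
\end{proof}
\vskip1cm

\section{The Method}\label{section3}

Let $A$ be an instanton and $\lambda\geq 1$. Let $\kn$ be the sum of the
eigenspaces of $\Delta_A$ with eigenvalue $\leq\lambda$. It is a real Hilbert
space of dimension $N=N_A(\lambda)$. We are going to write its norm as an
integral of quadratic forms $\beta(y)$, each of which sees only one complex
surface, and to show that $\beta$ has a controlled $\db$--derivative in $y$.
Such a function is well approximated by its Riemann sums. This replaces $M$ by
finitely many surfaces.

The approximation is not uniform on the unit sphere of $\kn$. It holds on
average over an orthonormal basis, and that is enough to bound a dimension. The
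use of the pointwise trace over an orthonormal basis for this purpose is
classical, see Li \cite{Li}.
\vskip5mm

\begin{sub}\label{density}\rm {\bf The density and the trace norm:}
For $a\in\kn$ and an orthonormal basis $a_1,\ldots,a_N$ we put
\[
e(a)=|a|^2+\lambda^{-1}|Da|^2,\qquad \rho=\sum_ie(a_i).
\]
The function $\rho$ does not depend on the basis. Because
$q_A(a)\leq\lambda\|a\|^2$ on $\kn$, Proposition \ref{integral} gives
\begin{equation}\label{rho}
\int_M\rho\leq CN .
\end{equation}
On the complex vector space of complex valued quadratic forms $\gamma$ on $\kn$
we use the norm
\[
|\gamma|_1=\sup\sum_i|\gamma(a_i)|,
\]
where the supremum runs over all orthonormal bases of $\kn$. If
$|\gamma(a)|\leq p(a)$ for all $a$, with a real quadratic form $p$, then
$|\gamma|_1\leq\tr p$.
\end{sub}
\vskip5mm

\begin{sub}\label{slices}\rm {\bf The slices:}
Choose finitely many open sets $U$ as in \ref{twoforms}, each with
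$I$--holomorphic coordinates $z_1,\ldots,z_{2n}$ whose range contains the
closed ball of radius $2$, such that the open balls of radius $\frac12$ cover
$M$. Choose a partition of unity subordinate to these small balls. Write
\[
\tau(a)=\sum_{i<j}\tau_{ij}(a)\,d\bar z_i\wedge d\bar z_j,\qquad
\tau_{ji}=-\tau_{ij}.
\]
By \ref{dolb}, (b), $\|a\|^2$ is a finite sum of integrals
$\int f\,\tau_{ij}(a)$ with respect to Lebesgue measure. The complex valued
smooth functions $f$ have compact support in the small balls and do not depend
on $E$, $A$ or $a$.

In each term we renumber the coordinates so that $(i,j)=(1,2)$, and we put
$z=(z_1,z_2)\in B$ and $y=(z_3,\ldots,z_{2n})\in B'$. The surface
$B_y=B\times\{y\}$ will be called a slice. For each term we define a quadratic
form $\beta(y)$ on $\kn$ by
\[
\beta(y)(a)=\int_{B_y}f\,\tau_{12}(a).
\]
Extended by zero, $\beta$ is a smooth function on $\C^m$ with compact support
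in $B'$. If $\beta_1,\ldots,\beta_p$ are the functions so obtained, then
\begin{equation}\label{identity}
\|a\|^2=\sum_{\nu=1}^p\int_{\C^m}\beta_\nu(y)(a)\,dy\quad\text{for }a\in\kn .
\end{equation}
The number $p$ depends only on $M$. In a chart we use the Euclidean metric,
which is uniformly equivalent to $g$ on $B\times B'$. There \ref{dolb}, (a),
gives
\begin{equation}\label{pointwise}
|a'|^2+|a''|^2+\lambda^{-1}\bigl(|\db_Aa'|^2+|\db_Aa''|^2\bigr)\leq C\,e(a).
\end{equation}
\end{sub}
\vskip5mm

\begin{sub}\label{transverse}{\bf Lemma:}
Each of the functions $\beta=\beta_\nu$ satisfies
\[
\int_{\C^m}\Bigl(|\beta|_1+\lambda^{-1/2}\sum_{j=3}^{2n}
\Bigl|\frac{\partial\beta}{\partial\bar z_j}\Bigr|_1\Bigr)\,dy\leq CN .
\]
\end{sub}

\begin{proof}
We have $\db\tau(a)=(\db_Aa'\wedge a'')-(a'\wedge\db_Aa'')$. So
\eqref{pointwise} implies $|\tau(a)|\leq Ce(a)$ and
$|\db\tau(a)|\leq C\sqrt\lambda\,e(a)$. For $j\geq 3$,
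\[
\frac{\partial\tau_{12}}{\partial\bar z_j}
=(\db\tau)_{j12}+\frac{\partial\tau_{j2}}{\partial\bar z_1}
-\frac{\partial\tau_{j1}}{\partial\bar z_2}.
\]
The last two derivatives are tangent to the slice, and integration by parts
moves them onto $f$. It follows that
\[
|\beta(y)(a)|+\lambda^{-1/2}
\Bigl|\frac{\partial\beta}{\partial\bar z_j}(y)(a)\Bigr|
\leq C\int_{B_y}e(a).
\]
The right hand side is a quadratic form with trace $C\int_{B_y}\rho$. Now
integrate over $y\in B'$ and use \eqref{rho}.
\end{proof}
\vskip1cm

\section{Counting the small eigenvalues}\label{section4}

The {\bf plan of the proof} is to combine Lemma \ref{transverse} with two
further lemmata. The first says that $\beta$ may be sampled on a lattice. For
$R\geq 1$ and $0<\eps\leq 1$ let $\Gamma=(\eps/R)\,\Z[i]^m\subset\C^m$. Let
$\Xi=[0,\eps/R)^{2m}$ be its fundamental cube, of volume $v=(\eps/R)^{2m}$.
\vskip5mm

\begin{sub}\label{sampling}{\bf Lemma:}
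There is a function $\theta(\eps)$, depending only on $m$ and tending to $0$ as
$\eps\to 0$, with the following property. Let $\beta$ be a smooth compactly
supported function on $\C^m$ with values in a finite dimensional complex normed
space. Then the mean value over $t\in\Xi$ of
\[
\delta(t)=\Bigl|\,v\sum_{y\in t+\Gamma}\beta(y)-\int_{\C^m}\beta\,\Bigr|
\]
is at most
$\theta(\eps)\int\bigl(|\beta|+R^{-1}\sum_j|\partial\beta/\partial\bar y_j|\bigr)$.
\end{sub}
\vskip5mm

The second lemma concerns a single slice. It is the only place where the energy
enters.
\vskip5mm

\begin{sub}\label{ball}{\bf Lemma:}
Let $\ke$ be a Hermitian bundle of rank $r$ on a neighbourhood of
$\bar B\subset\C^2$, with a unitary connection $A$ whose curvature $F$ has type
$(1,1)$. For each $\mu\geq 1$ there is a space $\kl$ of $\ke$--valued
$(0,1)$--forms on $B$ with
\[
\dim_\C\kl\leq C\Bigl(r\mu^4+\int_B|F|^2\Bigr)
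\]
such that every smooth $\ke$--valued $(0,1)$--form $\varphi$ on $\bar B$ which
is $L^2$--orthogonal to $\kl$ can be written as $\varphi=\db_Au+\psi$, where
$u$ and $\psi$ are smooth on $B$ and
\[
\|u\|_B\leq\mu^{-1}\|\varphi\|_B,\qquad
\|\psi\|^2_{\frac12B}\leq
C\bigl(\mu^{-1}\|\varphi\|_B\|\db_A\varphi\|_B+\mu^{-2}\|\varphi\|_B^2\bigr).
\]
\end{sub}
\vskip5mm

We first deduce the estimate for $N$ from the two lemmata. Let $0<\eps\leq 1$
and $K\geq 1$ be parameters, to be fixed at the end, and put $R=\sqrt\lambda$
and $\mu=K\sqrt\lambda$.

a) {\bf Choice of the slices.} Consider one of the functions
$\beta=\beta_\nu$. For $t\in\Xi$ let $Y(t)=(t+\Gamma)\cap B'$. By
\ref{sampling}, \ref{transverse}, \eqref{rho} and Fubini's theorem, the three
non--negative functions
\[
\delta(t),\qquad v\sum_{y\in Y(t)}\int_{B_y}\rho,\qquad
v\sum_{y\in Y(t)}\int_{B_y}|F_A|^2
\]
have mean values at most $C\theta(\eps)N$, $CN$ and $C\YM(A)$. Each exceeds
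four times its mean on at most a quarter of $\Xi$. Hence for some $t$ the set
$Y_\nu=Y(t)$ satisfies
\begin{gather}
\Bigl|\,v\sum_{y\in Y_\nu}\beta_\nu(y)-\int\beta_\nu\,\Bigr|_1
\leq C\theta(\eps)N,\label{riemann}\\
v\sum_{y\in Y_\nu}\int_{B_y}\rho\leq CN,\qquad
v\sum_{y\in Y_\nu}\int_{B_y}|F_A|^2\leq C\YM(A).\label{good}
\end{gather}
Moreover $Y_\nu$ has at most $Cv^{-1}$ elements, and
$v^{-1}=\eps^{-2m}\lambda^{2n-2}$.

b) {\bf The linear conditions.} For each $\nu$ and $y\in Y_\nu$ apply Lemma
\ref{ball} to $E_\C|B_y$, and call the resulting space $\kl_{\nu,y}$. Let
$\kn_0\subset\kn$ be the subspace of those $a$ for which the pull--back of $a'$
to $B_y$ is orthogonal to $\kl_{\nu,y}$, for all $\nu$ and $y\in Y_\nu$. By
\eqref{good},
\begin{equation}\label{codim}
N-\dim\kn_0\leq 2\sum_{\nu,y}\dim_\C\kl_{\nu,y}
\leq C\eps^{-2m}\lambda^{2n-2}\bigl(rK^4\lambda^2+\YM(A)\bigr).
\end{equation}

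c) {\bf The estimate on a slice.} Let $a\in\kn_0$ and $y\in Y_\nu$, and put
$s^2=\int_{B_y}e(a)$. In this step all forms are pulled back to $B_y$. By
\eqref{pointwise} the $L^2$--norms of $a',a''$ are at most $Cs$, and those of
$\db_Aa',\db_Aa''$ are at most $C\sqrt\lambda\,s$. So Lemma \ref{ball} gives
$a'=\db_Au+\psi$ with
\[
\|u\|_B\leq CK^{-1}\lambda^{-1/2}s,\qquad \|\psi\|_{\frac12B}\leq CK^{-1/2}s .
\]
As in the div--curl lemma of Murat and Tartar, see \cite{Ta}, we write
\[
\tau(a)=\db(u,a'')-(u,\db_Aa'')+(\psi\wedge a'')
\]
and integrate the first term by parts against $f$. The support of
$f(\,\cdot\,,y)$ is a compact subset of $\frac12B$. Therefore
\begin{equation}\label{small}
|\beta_\nu(y)(a)|\leq CK^{-1/2}\int_{B_y}e(a).
\end{equation}

d) {\bf Conclusion.} Take an orthonormal basis of $\kn_0$, which is part of an
orthonormal basis of $\kn$, and sum \eqref{identity} over its elements. By
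\eqref{riemann}, \eqref{small} and \eqref{good},
\[
\dim\kn_0\leq\sum_\nu\Bigl(C\theta(\eps)N
+CK^{-1/2}\,v\sum_{y\in Y_\nu}\int_{B_y}\rho\Bigr)
\leq C\bigl(\theta(\eps)+K^{-1/2}\bigr)N .
\]
We now fix $\eps$ and $K$ such that the right hand side is at most $N/2$. This
choice depends only on $M$. Then $N\leq 2(N-\dim\kn_0)$, and \eqref{codim}
yields
\vskip5mm

\begin{sub}\label{main}{\bf Theorem:}
Let $M$ be a compact quaternionic manifold of dimension $4n\geq 8$ with a
compatible metric. There is a constant $C$ such that every instanton $A$ on a
Euclidean vector bundle of any rank $r$ over $M$ satisfies
\[
N_A(\lambda)\leq C\bigl(r\lambda^{2n}+\lambda^{2n-2}\YM(A)\bigr)
\quad\text{for all }\lambda\geq 1 .
\]
In particular $h^1_A\leq C\bigl(r+\YM(A)\bigr)$.
\end{sub}
\vskip5mm

Together with \ref{definst} and \ref{energy} this gives

\begin{sub}\label{qk}{\bf Corollary:}
Let $M$ be compact and quaternion--K\"ahler. There is a constant $C$ such that,
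for every compact Lie group $G$ and every principal $G$--bundle $P$ which
carries an instanton, the moduli space of instantons on $P$ has dimension at
most
\[
C\Bigl(\dim G-\int_Mp_1(\mathfrak g_P)\wedge\Omega^{n-1}\Bigr).
\]
\end{sub}
\vskip5mm

\begin{sub}\rm {\bf Proof of Lemma \ref{sampling}:}
Replacing $\beta$ by $R^{-2m}\beta(\,\cdot\,/R)$ we may assume that $R=1$. From
$\int\beta=\sum_{y\in t+\Gamma}\int_\Xi\beta(y+h)\,dh$ we get
\[
\frac1v\int_\Xi\delta(t)\,dt\leq
\sup_{h\in\Xi}\int_{\C^m}|\beta(y+h)-\beta(y)|\,dy .
\]
It suffices to estimate the last integral for a translation in one coordinate
$y_j$ by $h\in\C$ with $|h|\leq 2\eps$. Let $\chi$ be a smooth compactly
supported function on $\C$ which equals $1$ near $0$, and put
\[
\kappa_0(\zeta)=\frac{\chi(\zeta)}{\pi\zeta},\qquad
\kappa_1(\zeta)=\frac1{\pi\zeta}\,\frac{\partial\chi}{\partial\bar\zeta}.
\]
Both functions are integrable, and $\partial\kappa_0/\partial\bar\zeta$ is the
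sum of the Dirac measure and $\kappa_1$. Hence
\[
\beta=\kappa_0\ast\frac{\partial\beta}{\partial\bar y_j}-\kappa_1\ast\beta ,
\]
with convolution in the variable $y_j$. So the integral in question is at most
\[
\max_{i=0,1}\|\kappa_i(\,\cdot+h)-\kappa_i\|_{L^1(\C)}
\int\Bigl(|\beta|+\Bigl|\frac{\partial\beta}{\partial\bar y_j}\Bigr|\Bigr).
\]
The first factor tends to $0$ with $h$, since translation is continuous in
$L^1(\C)$. \qed
\end{sub}
\vskip1cm

\section{A technical result about bundles on the ball}\label{section5}

In this section Lemma \ref{ball} is proved. We need a Cwikel--Lieb--Rozenblum
inequality whose constant depends neither on the connection nor on the rank.
The argument is that of Rumin \cite{Ru}, in the matrix valued form of Frank
\cite{Fr}. We include it in order to have exactly the version required.
\vskip5mm

\begin{sub}\label{clr}{\bf Lemma:}
Let $\nabla$ be a unitary connection on a Hermitian bundle over a neighbourhood
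of $\bar B\subset\R^4$, and let $V$ be a smooth Hermitian endomorphism. Let
$\kl$ be a finite dimensional space of smooth sections on $\bar B$ which vanish
on $\partial B$, such that $\|\nabla w\|^2\leq\int_B\langle Vw,w\rangle$ for
all $w\in\kl$. Then
\[
\dim\kl\leq C\int_B|V|^2
\]
with an absolute constant $C$.
\end{sub}

\begin{proof}
Let $L=\nabla^\ast\nabla$ with Dirichlet boundary conditions. By Kato's
inequality $L$ is strictly positive and its heat kernel is dominated by the
scalar one, see \cite{HSU}. In particular $|e^{-tL}(x,x)|_{op}\leq(4\pi t)^{-2}$.
Let $P_s$ be the spectral projection of $L$ for the interval $(0,s]$. Comparing
Hermitian forms on the fibre at $x$, we obtain
$P_s(x,x)\leq 3\,e^{-L/s}(x,x)\leq Cs^2$, and then
\[
(L^{-1}P_s)(x,x)\leq\sum_{j\geq 0}2^{j+1}s^{-1}P_{2^{-j}s}(x,x)\leq C_1s
\]
with an absolute constant $C_1$. By the Cauchy--Schwarz inequality this implies
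\[
|P_sw(x)|^2\leq C_1s\,\|\nabla w\|^2\quad\text{for }w\in\kl .
\]

Let $w_1,\ldots,w_\ell$ be a basis of $\kl$ for which the $\nabla w_i$ are
orthonormal. Let $W(x)$ and $W_s(x)$ be the linear maps from $\C^\ell$ to the
fibre at $x$ with columns $w_i(x)$ and $P_sw_i(x)$. We have just seen that
$|W_s(x)|_{op}\leq\sqrt{C_1s}$. Let $t_j$ be the singular values of $W(x)$.
Evaluation on orthonormal right singular vectors gives
$|W(x)-W_s(x)|^2\geq\sum_j(t_j-\sqrt{C_1s})_+^2$. Hence
\[
\int_0^\infty|W(x)-W_s(x)|^2\,ds\geq\frac1{6C_1}\sum_jt_j^4
=\frac1{6C_1}\,|W(x)W(x)^\ast|^2 .
\]
The integral of the left hand side over $B$ is
\[
\sum_i\int_0^\infty\|(1-P_s)w_i\|^2\,ds=\sum_i\|\nabla w_i\|^2=\ell .
\]
So $\|WW^\ast\|^2\leq 6C_1\ell$. By assumption
\[
\ell\leq\int_B\tr(VWW^\ast)\leq\|V\|\,(6C_1\ell)^{1/2},
\]
and the lemma follows.
\end{proof}
\vskip5mm

\begin{sub}\rm {\bf Proof of Lemma \ref{ball}:}
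Let $\Box=\db_A\db_A^\ast+\db_A^\ast\db_A$ act on $\ke$--valued $(0,1)$--forms
on $B$, with Dirichlet boundary conditions. The Weitzenb\"ock formula for the
flat metric reads
\[
2\,\Box=\nabla_A^\ast\nabla_A+\kf ,
\]
where $\kf$ is a Hermitian endomorphism with $|\kf|\leq C|F|$. Let $\kl$ be the
sum of the eigenspaces of $\Box$ with eigenvalue $\leq\mu^2$. Lemma \ref{clr}
applies to $\kl$ with $V=2\mu^2-\kf$. Since $|V|^2\leq C(r\mu^4+|F|^2)$, it
gives the bound for $\dim\kl$.

If $\varphi\perp\kl$, there is a solution $w\perp\kl$ of the Dirichlet problem
$\Box w=\varphi$. It is smooth, and
\[
\|\db_Aw\|^2+\|\db_A^\ast w\|^2=\int_B\langle\varphi,w\rangle
\leq\mu^{-2}\|\varphi\|^2 .
\]
Put $u=\db_A^\ast w$, $\eta=\db_Aw$ and $\psi=\db_A^\ast\eta$. Then
$\varphi=\db_Au+\psi$, and both $\|u\|$ and $\|\eta\|$ are at most
$\mu^{-1}\|\varphi\|$. Because $\db_A^2=0$, we have $\db_A\psi=\db_A\varphi$.
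Let $0\leq\chi\leq 1$ be a fixed smooth function with compact support in $B$
which equals $1$ on $\frac12B$. Then
\[
\|\chi\psi\|^2=\int_B\langle\db_A(\chi^2\psi),\eta\rangle
\leq\|\db_A\varphi\|\,\|\eta\|+C\|\chi\psi\|\,\|\eta\| .
\]
It follows that $\|\chi\psi\|^2\leq 2\|\db_A\varphi\|\|\eta\|+C\|\eta\|^2$,
which is the estimate for $\psi$. With this, Theorem \ref{main} is proved as
well. \qed
\end{sub}
\vskip1cm

\section{Sharpness of the estimate}\label{section6}

The term $r\lambda^{2n}$ in Theorem \ref{main} is forced by Weyl's law. The
other term is needed too.
\vskip5mm

\begin{sub}\label{torus}{\bf Proposition:}
On the flat torus $\HH^n/\Z^{4n}$ there are instantons $A_j$ of rank $2$ with
$\YM(A_j)\to\infty$, and a constant $c>0$, such that
$N_{A_j}(\lambda)\geq c\,\lambda^{2n-2}\YM(A_j)$ for all $j$ and $\lambda\geq 1$.
\end{sub}

\begin{proof}
Write the torus as $T^4\times T^{4n-4}$, with $Q$ acting by left
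multiplication. On $T^4$ take a Hermitian line bundle with the anti--self--dual
curvature $2\pi ij\,(dx_0\wedge dx_1-dx_2\wedge dx_3)$, and regard it as a real
bundle of rank $2$. It has $p_1=-2j^2$. By the index theorem there are $4j^2$
orthonormal $1$--forms $\alpha_i$ with values in this bundle which are
annihilated by $d^+$ and $d^\ast$.

The pull--back $A_j$ to the product is an instanton, with energy proportional
to $j^2$. Let $a=\sum f_i\alpha_i$, where the $f_i$ are functions on $T^{4n-4}$
in the span of the eigenfunctions with eigenvalue $\leq\lambda$. Then
$d^\ast_{A_j}a=0$ and $d^+_{A_j}a=(1-\Pi)\sum df_i\wedge\alpha_i$. So
$q_{A_j}(a)\leq\sum\|df_i\|^2\leq\lambda\|a\|^2$. The dimension of the space of
these $a$ is at least a constant times $j^2\lambda^{2n-2}$, and the min--max
principle applies.
\end{proof}
\vskip5mm

\begin{sub}\label{kaehler}\rm {\bf Remark:}
The linear bound is not a general property of absolute minima of the
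Yang--Mills energy. On $\P^d$ let $\kg_W$ be the cokernel of the map
$\ko(-j)\to\ko^{d+1}$ given by a basis of a $(d+1)$--dimensional space $W$ of
forms of degree $j$ without common zero. This bundle is stable by \cite{BS}. It
determines $W$, through the kernel of the evaluation map of its sections. The
Hermitian--Einstein connections on the associated projective bundles therefore
form a family whose dimension has order $j^d$. Their energy is a fixed multiple
of the discriminant, and so of $j^2$. For $d=2n$, that is in the same real
dimension $4n$, the number of moduli thus grows at least like $\YM^n$.
\end{sub}
\vskip1cm

\section{The moduli spaces over $\HH\P^n$}\label{section7}

The twistor space of $\HH\P^n$ is $\P^{2n+1}$. An instanton $A$ on $E$ makes
$\ke=\pi^\ast E_\C$ a holomorphic bundle, which is self--dual and trivial on
the fibres of $\pi$. In this case a single global slice $\HH\P^1$ suffices, and
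the constant can be made explicit.
\vskip5mm

\begin{sub}\label{explicit}{\bf Proposition:}
Let $A$ be an instanton of rank $r$ over $\HH\P^n$ and let $c=c_2(\ke)\in\Z$.
Then
\[
h^1_A-h^0_A\leq h^1(\ke)-h^0(\ke)\leq 2nc-r .
\]
\end{sub}

\begin{proof}
a) For $a\in H^1_A\otimes\C$ the form $\pi^\ast d_Aa$ has type $(1,1)$. So
$(\pi^\ast a)^{0,1}$ is $\db$--closed and defines a class in $H^1(\ke)$.
Suppose that $(\pi^\ast a)^{0,1}=\db s$. Then $s$ is holomorphic, hence
constant, along the fibres of $\pi$, and $s=\pi^\ast s_0$. The form $a-d_As_0$
has vanishing $(0,1)$--part for every $I\in Z$. Using $I$ and $-I$ we get
$a=d_As_0$, and $d_A^\ast a=0$ then forces $a=0$. Thus $h^1_A\leq h^1(\ke)$.
The same argument with $a=0$ shows that $h^0_A=h^0(\ke)$.

b) Choose a flag $\P^1\subset\P^2\subset\cdots\subset\P^{2n+1}$ in which $\P^1$
is a fibre of $\pi$ and $\P^3=\pi^{-1}(\HH\P^1)$. Let $\ke_j=\ke|\P^j$. This
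bundle is trivial on the general line of $\P^j$, so $H^0(\ke_j(-t))=0$ for
$t\geq 1$. We use the sequences
\[
0\to\ke_j(-t-1)\to\ke_j(-t)\to\ke_{j-1}(-t)\to 0 .
\]
The restriction of $A$ to $\HH\P^1=S^4$ is anti--self--dual. By the classical
vanishing theorem for such connections, $H^1(\ke_3(-2))=0$, see \cite{ADHM},
\cite{Hi}. The maps $H^1(\ke_3(-t-1))\to H^1(\ke_3(-t))$ are injective for
$t\geq 1$. This proves the case $j=3$ of
\[
H^1(\ke_j(-t))=0\quad\text{for }j\geq 3,\ t\geq 2 .
\]
If the statement holds for $j-1$, then
$H^1(\ke_j(-t-1))\to H^1(\ke_j(-t))$ is surjective for $t\geq 2$. These groups
vanish for large $t$, so the statement holds for $j$.

c) By b), $H^1(\ke_j(-1))$ injects into $H^1(\ke_{j-1}(-1))$ for $j\geq 3$. On
$\P^2$ Serre duality gives $H^2(\ke_2(t))=0$ for $t\geq-2$, and Riemann--Roch
gives
\[
h^1(\ke_2(-1))=c,\qquad h^1(\ke_2)-h^0(\ke_2)=c-r .
\]
Hence $h^1(\ke_j(-1))\leq c$ for all $j\geq 2$. The exact sequence
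\[
0\to H^0(\ke_j)\to H^0(\ke_{j-1})\to H^1(\ke_j(-1))\to H^1(\ke_j)
\to H^1(\ke_{j-1})
\]
shows that $h^1-h^0$ increases by at most $c$ in each of the $2n-1$ steps from
$\P^2$ to $\P^{2n+1}$.
\end{proof}

For a compact, simple and simply connected group $G$ and $E=\mathfrak g_P$ we
have $c=2h^\vee k$, where the {\bf charge} $k$ is the instanton number of
$P|\HH\P^1$. For $G=\Sp(n)$ we have $h^\vee=n+1$. We let $\km_n(k)$ be the
moduli space of irreducible $\Sp(n)$--instantons on the bundles of charge $k$
over $\HH\P^n$.
\vskip5mm

\begin{sub}\label{thooft}\rm {\bf The 't~Hooft family:}
The lower bound comes from the solutions of \cite{CGK}. Their full number of
parameters was found in \cite{Ot}, see \ref{earlier}, (2). For completeness we
give a short proof of a weaker count, which suffices here.

Let $l_1,\ldots,l_{k+n}:\HH^{n+1}\to\HH$ be linear forms of right
$\HH$--modules, any $n+1$ of which are independent. Let $\xi_1,\ldots,\xi_{k+n}$
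be real linear forms on $\R^k$, any $k$ of which are independent. For $x\neq 0$
the map
\[
\alpha(x):\HH^k\to\HH^{k+n},\qquad h\mapsto\bigl(l_i(x)\,\xi_i(h)\bigr)_i ,
\]
is injective, and the matrix $\alpha(x)^\ast\alpha(x)$ is real. By the ADHM
construction of \cite{CGK}, \cite{MS}, the orthogonal complement of its image
carries an $\Sp(n)$--instanton of charge $k$. The associated symplectic bundle
of rank $2n$ on $\P^{2n+1}$ is the cohomology of the self--dual monad
\[
\ko(-1)^k\xrightarrow{\ \alpha\ }\ko^{2k+2n}\longrightarrow\ko(1)^k .
\]
Such a bundle is simple, see \cite{AO}, Theorem 2.8, so the instanton is
irreducible. The symplectic form of the middle term pulls back to the tensor
\[
\omega=\sum_i\xi_i^2\otimes p_i\ \in\
S^2(\C^k)^\ast\otimes\Lambda^2(\C^{2n+2})^\ast ,
\]
where $p_i$ is the pull--back under $l_i$ of the standard symplectic form on
$\HH=\C^2$. Homomorphisms of the bundles lift uniquely to their monads, see
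\cite{CHMS}, Proposition 2.4, and by uniqueness symplectic isomorphisms lift to
symplectic ones. So gauge equivalent instantons have tensors $\omega$ in the
same $\GL(k,\C)$--orbit. For this use of $\omega$ on $\P^3$ compare \cite{CTT},
Proposition 2.3.
\end{sub}
\vskip5mm

\begin{sub}\label{lower}{\bf Lemma:}
$\dim\km_n(k)\geq 4nk$ for all $k\geq 1$.
\end{sub}

\begin{proof}
The form $p_i$ determines $l_i$ up to left multiplication by a unit quaternion,
and this does not change the gauge class of the instanton. So each $p_i$ varies
in a semialgebraic manifold of dimension $4n+1$. This manifold lies in the real
form of $\Lambda^2(\C^{2n+2})^\ast$ given by $p(xj,yj)=\overline{p(x,y)}$.

Let $\xi_1,\ldots,\xi_k$ be the coordinates of $\R^k$ and multiply the other
$\xi_i$ by a real number $t$. As a symmetric matrix of $2$--forms,
\[
\omega=\diag(p_1,\ldots,p_k)+t^2\omega' .
\]
We keep $\omega'$ fixed and let $(p_1,\ldots,p_k)$ vary in a small
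semialgebraic open set $U$, of dimension $(4n+1)k$. Consider the space
\[
\mathfrak d=\{X\in\mathfrak{gl}(k,\C)\ |\ X^t\omega+\omega X
\text{ is diagonal}\}.
\]
For $t=0$ its equations are $X_{ab}\,p_a+X_{ba}\,p_b=0$ for $a\neq b$. The
forms $p_a,p_b$ are linearly independent, as their kernels differ, so $X$ is
diagonal. By semicontinuity we may fix a small $t\neq 0$ and shrink $U$ such
that $\dim_\C\mathfrak d\leq k$ everywhere on $U$.

A tangent vector of $U$ which is tangent to the orbit of $\omega$ lies in the
image of $\mathfrak d$. Since $U$ is totally real, these vectors form a real
space of dimension $\leq k$. Hence every orbit meets $U$ in a semialgebraic set
of dimension $\leq k$. A semialgebraic equivalence relation has a semialgebraic
set of representatives, see \cite{Dr}, Chapter 6. In our case that set has
dimension $\geq 4nk$. So it contains a cell of dimension $4nk$, which maps
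continuously and injectively into $\km_n(k)$.
\end{proof}
\vskip5mm

From \ref{definst}, \ref{explicit} and \ref{lower} we obtain

\begin{sub}\label{hpn}{\bf Theorem:}
Let $G$ be compact, simple and simply connected. At each of its points the
moduli space of irreducible $G$--instantons of charge $k$ over $\HH\P^n$ has
dimension at most $4nh^\vee k-\dim G$. For all $k\geq 1$,
\[
4nk\leq\dim\km_n(k)\leq 4n(n+1)k-n(2n+1).
\]
\end{sub}
\vskip5mm

\begin{sub}\rm {\bf Remarks:}
(1) For $n=1$ the upper bound is the formula of \cite{AHS}. For $k=1$ and
$G=\Sp(n)$ it equals $2n^2+3n$, and so it is attained for every $n$, see
\ref{earlier}, (1).

(2) Proposition \ref{explicit} also bounds the tangent spaces of the moduli
scheme of mathematical instanton bundles of rank $2n$ and charge $k$ on
$\P^{2n+1}$. For the trace free endomorphisms we have $c=4nk$ and $r=4n^2-1$.
So every irreducible component which contains a bundle coming from an instanton
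over $\HH\P^n$ has complex dimension at most $8n^2k-4n^2+1$. The unitary
structure is essential in our proofs, and we make no claim about the other
components.
\end{sub}

\end{document}
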